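\documentclass[reqno]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}
\newtheorem{notationlist}{Notation list}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\Kb}{\overline K}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Hilbert's irreducibility theorem via random walks and determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected linear algebraic group over a global field $K$, and let $Z\subseteq G(K)$ be a thin set that does not come from isogenies. We prove that a product of $\dim G+1$ independent random points of moderate height rarely lies in $Z$, provided that no factor concentrates on a coset of a proper algebraic subgroup. The proof uses neither strong approximation nor expanders. We deduce that, if $G$ is perfect, a random walk on any Zariski dense subgroup of $G(K)$ lies in $Z$ with exponentially small probability, in every characteristic. Over number fields we also obtain polynomial decay for many groups with nontrivial characters, including all split tori, all split reductive groups and their parabolic subgroups over $\Q$.
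\end{abstract}

\section{Introduction}

\subsection{Hilbert's irreducibility theorem}
Let $K$ be a global field and let $G$ be a smooth connected linear algebraic $K$-group. Following Serre \cite{Se}, a set $Z\subseteq G(K)$ is \emph{thin} if
\begin{equation}\label{eq_thin}
Z\subseteq V_0(K)\cup\bigcup_{i=1}^t\pi_i(V_i(K)),
\end{equation}
where $V_0\subsetneq G$ is closed, and each $\pi_i\colon V_i\to G$ is a dominant, generically finite, separable morphism of degree at least two from an integral variety. We may assume that $V_1,\dots,V_t$ are geometrically integral, since otherwise their rational points are not Zariski dense. Hilbert's irreducibility theorem says that $K^n$ is not thin in $\mathbb G_a^n$.

For general $G$, one asks how much of a Zariski dense subgroup $\Gamma\leq G(K)$ a thin set can contain. The image of an isogeny may contain all of $\Gamma$, so isogenies must be excluded. Here an \emph{isogeny} is a surjective homomorphism $G'\to G_{\Kb}$ with finite kernel, where $G'$ is smooth and connected.

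\begin{definition*}
A thin set is \textbf{admissible} if it satisfies \eqref{eq_thin} with covers such that no isogeny factors, by a rational map over $\Kb$, through any $\pi_i$.
\end{definition*}

Finite ramified covers by normal varieties give admissible sets. If $G$ is semisimple and simply connected, every thin set is admissible. See Remark~\ref{r_admissible}.

Over number fields, a thin set coming from ramified covers never contains $\Gamma$. This follows from work of Ferretti--Zannier, Corvaja, Zannier and Liu; see \cite{Za} and \cite[\S~1.1]{BG}. Bary-Soroker and Garzoni \cite{BG} made this quantitative: if $G$ has no nontrivial characters, a long random walk on $\Gamma$ lies in such a set with probability tending to zero, and the decay is exponential if $G$ is semisimple. Like the earlier results \cite{Ri,JKZ,LM,LR}, theirs is proved by sieving.

The sieve needs the reductions of $\Gamma$ modulo primes to be essentially surjective and, for exponential decay, to be expanders. This leaves two gaps in \cite{BG}. Groups with characters, such as tori, are not treated. Over function fields, only arithmetic subgroups of simply connected groups are treated, and in general with polynomial decay. In this paper we replace the sieve by a method that needs no information on the reductions of $\Gamma$. It settles the function field case for all perfect groups, and it applies to many groups with characters.

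\subsection{Random walks}
The following notation is used throughout.

\begin{notationlist}\leavevmode
\begin{itemize}
\item[$\diamond$] $K$ is a global field of any characteristic, with algebraic closure $\Kb$. Its absolute values $|\cdot|_v$ have the usual normalization, for which the product formula holds.
\item[$\diamond$] $h(a_1,\dots,a_m)=\sum_v\log\max\{1,|a_1|_v,\dots,|a_m|_v\}$. The height $h$ of a matrix or of a polynomial is that of its tuple of coefficients.
\item[$\diamond$] $G$ is a smooth connected linear algebraic $K$-group of dimension $d\geq1$, with a fixed closed embedding in some $\SL_\nu$.
\item[$\diamond$] $\mu$ is a probability measure on $G(K)$ with $\mu(1)>0$, whose support generates a Zariski dense subgroup $\Gamma$.
\item[$\diamond$] $\omega_n$ is the product of $n$ independent elements with law $\mu$.
\end{itemize}
\end{notationlist}

Recall that $G$ is \emph{perfect} if $G=[G,G]$. Semisimple groups are perfect.

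\begin{theorem}\label{t_perfect}
Assume that $G$ is perfect, and let $Z\subseteq G(K)$ be an admissible thin set.
\begin{enumerate}
\item[(i)] If $\mu$ has finite support, or more generally if $\sum_g\mu(g)e^{\theta h(g)}<\infty$ for some $\theta>0$, then there exists $C>0$ such that
\[
\P(\omega_n\in Z)\leq Ce^{-n/C}.
\]
\item[(ii)] If $\sum_g\mu(g)\log(1+h(g))<\infty$, then $\P(\omega_n\in Z)\to0$.
\end{enumerate}
\end{theorem}

Perfectness is necessary in (i). If $G\neq[G,G]$ and $\mu$ is symmetric with finite support, the walk lies in $[G,G]$ with probability at least a negative power of $n$.

For number fields and symmetric $\mu$ of finite support, (i) is not new: it is \cite[Theorem 1.1]{BG} when $G$ is semisimple, and the expansion theorem \cite{SV} used there covers perfect groups too. For function fields, (i) gives the exponential decay that is expected for arithmetic groups in \cite[Remark 2.8]{BG}, and gives it for every Zariski dense subgroup. For cases where expansion is available in positive characteristic, see \cite{Br,LS}. In either characteristic $\Gamma$ need not be finitely generated, and so need not have a reduction modulo any prime.

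\subsection{Tori and groups with characters}
Let now $K$ be a number field. Consider the following condition on $\Gamma$.
\begin{itemize}
\item[(U)] There is an absolute value of $\Kb$ for which every nontrivial character of $G_{\Kb}$ is unbounded on $\Gamma$.
\end{itemize}

\begin{theorem}\label{t_characters}
Let $K$ be a number field, and assume that $G/[G,G]$ is a torus, of dimension $e$. Let $\mu$ be uniform on a finite symmetric multiset containing $1$, and assume \textup{(U)}. Then, for every admissible thin set $Z\subseteq G(K)$, there exists $C>0$ such that
\[
\P(\omega_n\in Z)\leq Cn^{-1/(2e+5)}.
\]
\end{theorem}

Condition (U) holds for \emph{every} Zariski dense $\Gamma$ in two cases.
\begin{itemize}
\item[(a)] All characters of $G$ are defined over some real completion of $K$. Indeed, a bounded subgroup of $\mathbf R^\times$ is finite.
\item[(b)] $e\leq1$. Indeed, a nonzero algebraic number that is not a root of unity has absolute value different from $1$ at some place.
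\end{itemize}
Thus Theorem~\ref{t_characters} applies to all finitely generated Zariski dense subgroups of $\GL_N$ and $\mathrm{GSp}_{2N}$ over any number field. It also applies to those of split tori, of split reductive groups and of their parabolic subgroups over $\Q$. For tori, we have the following statement in polynomial terms.

\begin{corollary}\label{c_tori}
Let $f\in\Q[x_1,\dots,x_d,Y]$ have positive degree in $Y$, and assume that $f(x_1^m,\dots,x_d^m,Y)$ is absolutely irreducible for every $m\geq1$. Let $\gamma_1,\dots,\gamma_r\in(\Q^\times)^d$ generate a Zariski dense subgroup. Then $f(\gamma_1^{n_1}\cdots\gamma_r^{n_r},Y)$ is irreducible over $\Q$ for all but $O(N^{r-1/(d+2)})$ integer vectors $(n_1,\dots,n_r)\in[-N,N]^r$.
\end{corollary}

Zannier's method \cite{Za} gives a positive proportion of irreducible specializations. Bary-Soroker, Garzoni and Matei \cite{BGM} obtained density one, under the Generalized Riemann Hypothesis, when the subgroup is a product $\langle a_1\rangle\times\dots\times\langle a_d\rangle$. In Corollary~\ref{c_tori} the rank may be far smaller than the dimension, and then the subgroup fills only a tiny part of the torus modulo each prime.

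\subsection{Products of independent elements}
Both theorems rest on the following principle, which reduces thin sets to algebraic subgroups. By a \emph{proper coset} we mean a set $gL$, where $g\in G(\Kb)$ and $L$ is a proper closed subgroup of $G_{\Kb}$.

\begin{theorem}\label{t_products}
Let $Z\subseteq G(K)$ be an admissible thin set. There exists $C>0$ with the following property. Let $a>0$ and $b\geq1$, and let $x_1,\dots,x_{d+1}$ be independent random elements of $G(K)$ such that, for every $i$,
\begin{equation}\label{eq_sources}
h(x_i)\leq b,\qquad \P(x_i\in gL)\leq e^{-a}\quad\text{for every proper coset $gL$}.
\end{equation}
Then
\begin{equation}\label{eq_bound}
\P(x_1\cdots x_{d+1}\in Z)\leq C\exp\Big(-\frac{a}{C\log(2+b/a)}\Big).
\end{equation}
\end{theorem}

The idea is simple. Put $x=x_1\cdots x_d$, and suppose that $xx_{d+1}$ lifts to a cover with probability $\delta$. If $g_1,\dots,g_k$ are independent copies of $x_{d+1}$, then $xg_1,\dots,xg_k$ all lift with probability at least $\delta^k$. In that event $x$ lifts to the fibre product of $k$ translates of the cover. The degree of this fibre product grows exponentially with $k$, while heights on it grow only linearly. The determinant method then confines its rational points to very few hypersurfaces, and $x$ avoids these.

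Several of the ingredients have earlier sources. The determinant method is due to Bombieri and Pila \cite{BP}, and we use Heath-Brown's $p$-adic form of it \cite{HB}. Ellenberg, Lawrence and Venkatesh \cite{ELV} combined it with covers of large degree, which in their case are \'etale. Fibre products of translates were used by Bombieri, Granville and Pintz \cite{BGP}, together with Faltings' theorem, to count squares in progressions. For tori we use instead an expansion at infinity, in the tradition of Runge and of the dominant root method of Corvaja and Zannier \cite{CZ1,CZ2}. A determinant takes the place of their Subspace Theorem, and this gives the power saving.

\subsection{Galois groups and characteristic polynomials}
As in \cite{BG}, bounds for thin sets control specializations of Galois groups.

\begin{corollary}\label{c_galois}
Let $V\to G$ be a generically Galois cover of integral varieties, with group $\mathcal G$. Assume that no isogeny factors through a geometrically integral subcover of degree at least two. Then the conclusions of Theorems~\ref{t_perfect} and~\ref{t_characters} hold, under their respective hypotheses, for the set $Z$ of points of $G(K)$ whose specialized Galois group is not $\mathcal G$.
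\end{corollary}

\begin{corollary}\label{c_charpol}
Let $K$ be a global function field, let $G$ be semisimple and simply connected, and let $\mu$ be as in Theorem~\ref{t_perfect}\textup{(i)}. Let $\Pi(G)$ be the extension of the Weyl group defined in \cite[\S~4.1]{BG}. Then, with probability at least $1-Ce^{-n/C}$, the splitting field of the characteristic polynomial of $\omega_n$ is Galois over $K$ with group $\Pi(G)$.
\end{corollary}

\subsection{What remains open}
We do not obtain the theorem for all connected linear algebraic groups. Over number fields, we do not treat subgroups that fail (U), nor groups for which $G/[G,G]$ has both an additive and a toric part. Over function fields, we treat random walks only on perfect groups. For tori over number fields, Vojta's conjecture implies that $Z\cap\Gamma$ is not even Zariski dense when $\Gamma$ is finitely generated. A proof of that conjecture has very recently been announced, as reported in \cite{Ann}; nothing here depends on it.

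\section{Independent products: Determinant method}\label{s_det}

In this section we prove Theorem~\ref{t_products}, in a form that is uniform in the thin set. Let $f\in K[G][Y]$ be monic in $Y$, and put
\[
Z_f=\{g\in G(K)\mid f(g,Y)\text{ has a root in }K\}.
\]
We call $f$ \emph{admissible} if its discriminant is nonzero in $K[G]$ and it has no root in $\Kb(G')$, for any isogeny $G'\to G_{\Kb}$. We do not require $f$ to be irreducible. The degree and the height of $f$ refer to a chosen representative, monic in $Y$, as a polynomial in $Y$ and the matrix entries. A \emph{hypersurface of degree at most $D$} is the zero set in $G$ of a polynomial of degree at most $D$ that does not vanish identically on $G$.

Every admissible thin set lies in the union of a hypersurface and finitely many sets $Z_f$ with $f$ admissible. To see this, take for $f$ the minimal polynomial of a primitive element of $K(V_i)/K(G)$ that is integral over $K[G]$. Hence Theorem~\ref{t_products} follows from the next statement, after replacing $b$ by a constant multiple.

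\begin{theorem}\label{t_uniform}
For every $M\geq2$ there exists $C=C(K,G,M)$ such that the following holds. Let $a>0$ and $b\geq1$, and let $x_1,\dots,x_{d+1}$ be independent and satisfy \eqref{eq_sources}. Then \eqref{eq_bound} holds if $Z$ is a hypersurface of degree at most $M$, and also if $Z=Z_f$ with $f$ admissible, $\deg f\leq M$ and $h(f)\leq b$.
\end{theorem}

In the rest of this section, $C$ denotes constants that depend only on $K$, $G$ and $M$, and $f$ is as in the theorem.

\subsection{Subvarieties}
We begin with an induction on dimension of a kind familiar from \cite{EMO,BB}. The degree of a closed set is the sum of the degrees of its irreducible components, in the affine space of matrices. It is invariant under translations, since these are linear maps.

\begin{lemma}\label{l_subvarieties}
Let $1\leq j\leq d$, and let $x_1,\dots,x_j$ be independent, each lying in any proper coset with probability at most $\eta\leq1$. If $X\subseteq G_{\Kb}$ is closed and $\dim X<j$, then
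\[
\P(x_1\cdots x_j\in X)\leq2\deg(X)\,\eta^{2^{1-j}}.
\]
\end{lemma}

\begin{proof}
We may assume that $X$ is irreducible. If $j=1$ then $X$ is a point, which is a proper coset. Let $j\geq2$, put $w=x_1\cdots x_{j-1}$, and let $g,g'$ be independent copies of $x_j$. By the Cauchy--Schwarz inequality,
\[
\P(wg\in X)^2\leq\P(w\in Xg^{-1}\cap Xg'^{-1}).
\]
The group $L=\{s\mid Xs=X\}$ is closed and proper, and $Xg^{-1}=Xg'^{-1}$ only if $g'\in gL$. Otherwise the intersection has dimension less than $j-1$, and degree at most $\deg(X)^2$ by B\'ezout's inequality. By induction, the right-hand side is at most $\eta+2\deg(X)^2\eta^{2^{2-j}}\leq4\deg(X)^2\eta^{2^{2-j}}$.
\end{proof}

\subsection{Translates of a cover}
Put $F=\Kb(G)$. For $\varphi\in F[Y]$ and $g\in G(\Kb)$, write $\varphi^g(x,Y)=\varphi(xg,Y)$.

\begin{lemma}\label{l_stabilizer}
Let $\varphi$ be a monic irreducible factor of $f$ over $F$. The set $\Sigma$ of $g\in G(\Kb)$ such that $F[Y]/(\varphi^g)\cong F[Y]/(\varphi)$ over $F$ is a proper closed subgroup of $G_{\Kb}$.
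\end{lemma}

\begin{proof}
Let $E=F[Y]/(\varphi)$. Then $\Sigma$ is the group of those $g$ for which right translation by $g$ extends to an automorphism of $E$. Let $\pi\colon V\to G_{\Kb}$ be the normalization of $G_{\Kb}$ in $E$. Let $\overline V$ be the normalization in $E$ of the projective closure of $G_{\Kb}$, and let $D$ be the pullback to $\overline V$ of the hyperplane at infinity. For large $m$, the finite-dimensional space $B=H^0(\overline V,\mathcal O(mD))$ generates the algebra $\Kb[V]$. So $V$ embeds as a closed subvariety that spans the dual space $B^*$.

Translations extend to the projective closure and preserve the hyperplane at infinity. Hence an automorphism of $E$ extending a translation preserves $B$. It follows that $\Sigma$ is the image in $G$ of the closed subgroup
\[
\widetilde\Sigma=\{(g,\sigma)\in G\times\GL(B^*)\mid \sigma z\in V\text{ and }\pi(\sigma z)=\pi(z)g^{-1}\text{ for all }z\in V(\Kb)\},
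\]
which we take with its reduced structure. In particular $\Sigma$ is closed. The kernel of $\widetilde\Sigma\to G$ is finite, because its points are automorphisms of $E/F$.

Suppose that $\Sigma=G$. Then $\widetilde\Sigma^\circ\to G$ is an isogeny. For $z_0\in\pi^{-1}(1)$, the map $(g,\sigma)\mapsto\sigma^{-1}z_0$ factors this isogeny through $\pi$. So $f$ has a root in $\Kb(\widetilde\Sigma^\circ)$, which is excluded.
\end{proof}

Call a tuple $(g_1,\dots,g_k)$ \emph{free} if, for every $j$, the polynomial $f^{g_j}$ has no root in the splitting field $F_{j-1}$ of $f^{g_1}\cdots f^{g_{j-1}}$ over $F$. Here $F_0=F$.

\begin{lemma}\label{l_free}
Let $g_1,\dots,g_k$ be independent, each lying in any proper coset with probability at most $\eta$. Then $(g_1,\dots,g_k)$ is free with probability at least $1-C^k\eta$.
\end{lemma}

\begin{proof}
Fix $g_1,\dots,g_{j-1}$. The Galois group of $F_{j-1}/F$ has order at most $(M!)^k$, so it is generated by at most $Ck$ elements. It therefore has at most $C^k$ subgroups of index at most $M$, and $F_{j-1}$ has at most $C^k$ subfields of degree at most $M$ over $F$.

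If $f^g$ has a root in $F_{j-1}$, then $F[Y]/(\varphi^g)$ is isomorphic to one of these subfields, for some irreducible factor $\varphi$ of $f$. For a given $\varphi$ and a given subfield, such $g$ lie in a single coset of the group $\Sigma$ of Lemma~\ref{l_stabilizer}. Now sum over $\varphi$, the subfields, and $j$.
\end{proof}

\subsection{Rational points on the fibre product}

\begin{lemma}\label{l_covering}
There exists $C_0=C_0(K,G,M)$ with the following property. Let $(g_1,\dots,g_k)\in G(K)^k$ be free, with $h(g_j)\leq b$ for all $j$. Let $s$ be a real number such that
\begin{equation}\label{eq_conditions}
2^{k/d}s\geq C_0kb\qquad\text{and}\qquad e^s\geq C_0kb.
\end{equation}
Let $X$ be the set of products $x$ of $d$ elements of $G(K)$ of height at most $b$, such that $xg_j\in Z_f$ for all $j$. Then $X$ is covered by at most $C^ke^{(2d+2)s}$ hypersurfaces of degree at most $C^k$.
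\end{lemma}

\begin{proof}
Let $\Delta(x)$ be the product of the discriminants of the polynomials $f(xg_j,Y)$. Its zero set is a hypersurface of degree at most $Ck$, which we remove from $X$. For each remaining $x$, choose a root $y_j(x)\in K$ of each $f(xg_j,Y)$. Then $h(x)\leq Cb$, $h(y_j(x))\leq Cb$ and $h(\Delta(x))\leq Ckb$. For $I\subseteq\{1,\dots,k\}$ put $y_I=\prod_{j\in I}y_j$.

\emph{Step 1: residue classes.} Let $\mathcal P$ be the set of finite places $\p$ with $e^s\leq\mathrm N(\p)\leq e^{2s}$. If $C_0$ is large then so is $s$. Hence $G$ has smooth reduction at all $\p\in\mathcal P$, and the prime number theorem for $K$ gives $\sum_{\p\in\mathcal P}\log\mathrm N(\p)\geq e^s$.

Say that $\p$ is good for $x$ if $\Delta(x)$ is a $\p$-adic unit and the coefficients of $x$, $g_1,\dots,g_k$ and $f$ are $\p$-integral. The sum of $\log\mathrm N(\p)$ over the places that are not good for $x$ is at most $Ckb$. By \eqref{eq_conditions}, we can choose for each $x$ a good place $\p\in\mathcal P$. Partition $X$ according to this place and to the reductions of $x,y_1(x),\dots,y_k(x)$ modulo it. We have $|\mathcal P|\leq Ce^{2s}$, and the reduction of $G$ has at most $Ce^{2ds}$ rational points. So there are at most $CM^ke^{(2d+2)s}$ classes. We show that each class lies on one hypersurface.

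\emph{Step 2: a determinant.} Fix a class, with place $\p$ and completed valuation ring $\mathcal O_\p$. The completed local ring of the model of $G$ at the common reduction of the points $x$ is $\mathcal O_\p[[u_1,\dots,u_d]]$, and $u_i(x)\in\p$. Since $\Delta(x)$ is a unit, Hensel's lemma gives power series $Y_j\in\mathcal O_\p[[u]]$ such that $y_j(x)=Y_j(u(x))$ throughout the class.

Let $x^{(1)},\dots,x^{(\ell)}$ lie in the class, where $\ell=2^k$, and let
\[
\mathcal D=\det\big(y_I(x^{(i)})\big)_{i,I}\in K.
\]
Expand each column in monomials in $u$. The terms in which two columns carry the same monomial vanish. The degrees of $\ell$ distinct monomials in $d$ variables add up to at least $\ell^{1+1/d}/C$. Therefore $\mathrm{ord}_\p\mathcal D\geq\ell^{1+1/d}/C$. On the other hand,
\[
h(\mathcal D)\leq\sum_{i,j}h(y_j(x^{(i)}))+C\log\ell!\leq C\ell kb.
\]
If $\mathcal D\neq0$, the product formula gives $s\cdot\mathrm{ord}_\p\mathcal D\leq h(\mathcal D)$, so that $2^{k/d}s\leq Ckb$. This contradicts \eqref{eq_conditions} when $C_0$ is large. Thus all such determinants vanish, and there are $c_I\in K$, not all zero, with $\sum_Ic_Iy_I(x)=0$ throughout the class.

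\emph{Step 3: a hypersurface.} Put
\[
Q=\prod_{(z_1,\dots,z_k)}\ \sum_Ic_I\prod_{j\in I}z_j,
\]
where each $z_j$ runs over the roots of $f^{g_j}$ in $F_k$. The product is symmetric in the roots of each $f^{g_j}$, and has degree at most $kM^k$ in all the roots together. Hence $Q$ is a polynomial function on $G$ of degree at most $kM^{k+1}$, and it vanishes on the class.

Freeness says that $z_j\notin F_{j-1}$. By induction on $k$, the $2^k$ products $\prod_{j\in I}z_j$ are linearly independent over $F$, for every choice of roots. So no factor of $Q$ is zero, and $Q$ does not vanish identically on $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_uniform}]
For hypersurfaces, condition on $x_{d+1}$ and apply Lemma~\ref{l_subvarieties} with $j=d$. Now let $Z=Z_f$, and put
\[
s=\frac{a}{2^d(2d+2)},\qquad k=\lceil C_1\log(2+b/a)\rceil.
\]
We choose the constant $C_1\geq1$ so large that the first condition in \eqref{eq_conditions} holds. Suppose that the second one fails. Since $b\leq ae^k$, we get $s\leq\log(C_0ka)+k$. Hence $a\leq Ck$, and \eqref{eq_bound} is trivial for a suitable constant. So we may assume that both conditions hold.

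Let $x=x_1\cdots x_d$, let $\delta=\P(xx_{d+1}\in Z_f)$, and let $g_1,\dots,g_k$ be copies of $x_{d+1}$, independent of each other and of $x$. By Jensen's inequality,
\[
\delta^k\leq\P(xg_j\in Z_f\text{ for all }j).
\]
By Lemma~\ref{l_free}, the tuple $(g_j)$ is not free with probability at most $C^ke^{-a}$. For a fixed free tuple, apply Lemma~\ref{l_covering}, and then apply Lemma~\ref{l_subvarieties} to each hypersurface. We obtain
\[
\delta^k\leq C^ke^{-a}+C^ke^{(2d+2)s}e^{-2^{1-d}a}\leq 2C^ke^{-2^{-d}a}.
\]
Taking $k$-th roots gives \eqref{eq_bound}.
\end{proof}

\begin{remark}\label{r_admissible}
An isogeny $\iota\colon G'\to G_{\Kb}$ is the composition of the purely inseparable isogeny $G'\to G'/(\ker\iota)^\circ$ and an \'etale one. If $\iota$ factors through a separable cover $V\to G$, then so does its \'etale part, and the normalization of $G$ in $K(V)$ is \'etale. Thus finite ramified covers by normal varieties give admissible sets. A simply connected semisimple group has no nontrivial \'etale isogeny, so all its thin sets are admissible.

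The condition cannot be dropped. Suppose that an isogeny factors through $V$ and that $\Gamma$ is finitely generated. Then, over a finite extension of $K$, all points of $\Gamma$ outside a proper closed subset lift to $V$.
\end{remark}

\section{Perfect groups: Escape from subgroups}\label{s_escape}

To apply Theorem~\ref{t_uniform} to random walks, we need bounds for $\P(\omega_n\in gL)$ that are uniform in $L$. For semisimple groups, Becker and Breuillard \cite{BB} proved such bounds with much more uniformity than we need. We give a short argument that applies to the groups considered here.

\subsection{An isoperimetric inequality}

\begin{lemma}\label{l_isoperimetry}
Let $A\subseteq G(K)$ be a finite symmetric set generating a Zariski dense subgroup. There exists $c>0$ such that the following holds. Let $L$ be a closed subgroup of $G_{\Kb}$ not containing $[G,G]$, let $B$ be a nonempty finite subset of $X=G(\Kb)/L(\Kb)$, and put $\eps=\max_{g\in A}|gB\triangle B|/|B|$.
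\begin{enumerate}
\item[(i)] If $G$ is perfect, then $\eps\geq c$.
\item[(ii)] If $K$ is a number field and $G/[G,G]$ is a torus, then $\eps\geq c/\log(2|B|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work over $\Kb$, and constants depend only on $G$ and $A$. We may assume that $\eps<2^{-10d-1}$.

For $z\in X^m$, let $S(z)$ be the identity component of the stabilizer of $z$ in $G$. Let $d_m$ be the mean of $\dim S(z)$ over $B^m$. This is a non-increasing sequence in $[0,d]$. So there is a power of two $m\leq2^{10d}$ with $d_m-d_{2m}\leq1/10$. Let $z,z'\in B^m$ be independent and uniform. The group $S(z,z')$ is contained in the connected group $S(z)$, and so equals it with probability at least $9/10$. The same holds for $S(z')$. Thus $S(z)=S(z')$ with probability at least $4/5$. Consequently there is a connected subgroup $N$ such that
\[
B'=\{z\in B^m\mid S(z)=N\}\quad\text{satisfies}\quad|B'|\geq\tfrac45|B|^m.
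\]

For $g\in A$ we have $|gB^m\triangle B^m|\leq m\eps|B|^m<\frac12|B|^m$. So $gB'$ meets $B'$, and $gNg^{-1}=N$. By density, $N$ is normal in $G$. It lies in a conjugate of $L$, hence in $L$. The set $\{z\in X^m\mid S(z)=N\}$ is now $G$-invariant. Therefore every word $w$ of length $j$ in $A$ satisfies
\begin{equation}\label{eq_words}
|wB'\triangle B'|\leq2jm\eps|B'|.
\end{equation}
Note also that an element fixing a point of $B'$ has finite order in $G/N$.

Suppose first that $G/N$ is not solvable. This is always so in case (i). Then $N$ maps trivially to one of the simple factors $G_i$ of the adjoint group of $G$ modulo its radical. By the Tits alternative \cite{Ti}, there are words $w,w'$ in $A$, depending only on $i$, whose images in $G_i$ freely generate a free group. This free group acts freely on the orbits of the points of $B'$. A finite subgraph of a forest has fewer edges than vertices, so $|wB'\cap B'|+|w'B'\cap B'|\leq|B'|$. Now \eqref{eq_words} gives $\eps\geq c$.

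Suppose next that $G/N$ is solvable, so that we are in case (ii). The derived group of $G/N$ is nontrivial, and it is the unipotent radical of $G/N$. By passing to a one-dimensional quotient of its abelianization, we obtain a homomorphism from $G/N$ to the group of affine maps of the line, whose image contains all translations. Its linear part $\chi$ is one of the finitely many characters that occur as composition factors of $\mathrm{Lie}(G)$. Moreover $\chi\neq1$, because $G$ has no quotient $\mathbb G_a$.

Choose a word $w$, depending only on $\chi$, such that $\lambda=\chi(w)$ has absolute value at most $1/3$ at some place. By density, some $g\in A$ moves the fixed point of $w$. In a suitable coordinate, $w$ and $w'=gwg^{-1}$ act as $t\mapsto\lambda t$ and $t\mapsto\lambda t+1$. The $2^j$ positive words of length $j$ in $w,w'$ act as the maps $t\mapsto\lambda^jt+\sum_{i<j}e_i\lambda^i$ with $e_i\in\{0,1\}$. Any two of these differ by a nonzero translation, which has infinite order. So they send each point of $B'$ to $2^j$ distinct points.

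We conclude as in \cite{CS}. Take $j$ minimal with $2^j\geq2|B'|$. By averaging, one of these words moves at least half of $B'$ outside $B'$. Since $j\leq C\log(2|B|)$, the claim follows from \eqref{eq_words}.
\end{proof}

\begin{lemma}\label{l_escape}
The following bounds hold uniformly for $g\in G(\Kb)$ and for closed subgroups $L$ not containing $[G,G]$.
\begin{enumerate}
\item[(i)] If $G$ is perfect, then $\P(\omega_n\in gL)\leq\rho^n$ for some $\rho<1$.
\item[(ii)] If $K$, $G$ and $\mu$ are as in Theorem~\ref{t_characters}, then $\P(\omega_n\in gL)\leq C\exp(-n^{1/3}/C)$. Condition \textup{(U)} is not needed here.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We first check that a finite subset of the support of $\mu$ generates a dense subgroup. Choose a finite subset for which the closure of the generated group has maximal dimension, and let $N$ be the identity component of this closure. Then $\Gamma$ normalizes $N$, and the image of $\Gamma$ in $G/N$ is a dense torsion subgroup. If $N\neq G$, then $G/N$ has a simple quotient, defined over a finite extension of $K$. Matrices of finite order and of given size over a global field have bounded order, so they cannot be dense in a simple group. Thus $N=G$.

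Let $A$ be such a finite subset, and let $X=G(\Kb)/L(\Kb)$. Apply Lemma~\ref{l_isoperimetry}(i) to $A\cup A^{-1}$. By Cheeger's inequality there is $\kappa>0$, independent of $L$, such that every unit vector $\xi\in\ell^2(X)$ satisfies $\|\gamma\xi-\xi\|\geq\kappa$ for some $\gamma\in A$. Then $\|\xi+\gamma\xi\|\leq\sqrt{4-\kappa^2}$. Both $1$ and $\gamma$ have positive mass, so the operator defined by $\mu$ on $\ell^2(X)$ has norm at most some $\rho<1$, independent of $L$. Finally, $\P(\omega_n\in gL)$ is a matrix entry of the $n$-th power of this operator.

(ii) We use the following case of \cite[Theorem 2]{MP}. Consider simple random walk on a regular graph with a loop at each vertex. Suppose that every finite set $B$ has at least $\Phi(|B|)|B|$ boundary edges, where $\Phi$ is positive and non-increasing. Then all $n$-step transition probabilities are at most $\eta$ as soon as
\[
n\geq1+C\int_4^{4/\eta}\frac{du}{u\,\Phi(u)^2},
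\]
where $C$ depends only on the degree of the graph. By Lemma~\ref{l_isoperimetry}(ii), we may take $\Phi(u)=c/\log(2u)$ for the Schreier graphs of $\Gamma$ on $X$. The integral is then $O(\log^3(8/\eta))$.
\end{proof}

\subsection{Proof of Theorem~\ref{t_perfect}}

\begin{proof}
We may assume that $n$ is large. Write $\omega_n=x_1\cdots x_{d+1}$, where the $x_i$ are products over consecutive blocks of at least $\lfloor n/(d+1)\rfloor$ steps. Recall that $h(gg')\leq h(g)+h(g')+O(1)$.

In case (i), Markov's inequality gives a constant $B$ such that $\P(h(x_i)>Bn)\leq e^{-n}$. Condition each $x_i$ on the event $h(x_i)\leq Bn$. The $x_i$ remain independent. By Lemma~\ref{l_escape}(i), they satisfy \eqref{eq_sources} with $b=Bn$ and $a=cn$, for some $c>0$. Theorem~\ref{t_products} gives the result.

In case (ii), fix $\eps>0$. The moment condition implies that $n\,\mu\{g\mid h(g)>e^{\eps n}\}\to0$. So, with probability tending to one, $h(x_i)\leq e^{2\eps n}$ for all $i$. The same argument with $b=e^{2\eps n}$ gives $\limsup_n\P(\omega_n\in Z)\leq C\exp(-1/(C\eps))$, where $C$ is independent of $\eps$. Now let $\eps\to0$.
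\end{proof}

\section{Tori: Expansion at infinity}\label{s_tori}

For a random walk on a torus, $a$ is only of the order of $\log b$ in \eqref{eq_sources}, and Theorem~\ref{t_products} gives no decay. We therefore use a different determinant.

\begin{notationlist}\leavevmode
\begin{itemize}
\item[$\diamond$] $K$ is a number field and $T=\mathbb G_m^d$.
\item[$\diamond$] $\gamma_1,\dots,\gamma_r\in T(K)$, and $\gamma^{\mathbf n}=\gamma_1^{n_1}\cdots\gamma_r^{n_r}$ for $\mathbf n\in\Z^r$.
\item[$\diamond$] $v$ is a place of $K$ such that, for every character $\chi\neq1$, the linear form $\lambda_\chi(\mathbf n)=\log|\chi(\gamma^{\mathbf n})|_v$ is nonzero.
\end{itemize}
\end{notationlist}

\begin{theorem}\label{t_tori}
Let $f\in K[T][Y]$ be admissible. Then
\[
\#\{\mathbf n\in\Z^r\cap[-N,N]^r\mid\gamma^{\mathbf n}\in Z_f\}\ll N^{r-1/(d+2)}.
\]
\end{theorem}

We first bound the zeros of a Laurent polynomial, by a standard $p$-adic argument; compare \cite{vdP}.

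\begin{lemma}\label{l_zeros}
Let $\Phi\in K[T]$ be nonzero, with at most $t$ monomials. In any cube of side $R\geq1$ there are at most $CtR^{r-1}$ integer points $\mathbf n$ with $\Phi(\gamma^{\mathbf n})=0$. Here $C$ depends only on $K$ and the $\gamma_i$.
\end{lemma}

\begin{proof}
Choose a place $\p$, above an odd prime $p$, at which all coordinates of the $\gamma_i$ are units. Choose $q\geq1$ with $\gamma_i^q\equiv1\pmod{p^2\mathcal O_\p}$ for all $i$. On a coset $\mathbf n_0+q\Z^r$ we have
\[
\Phi(\gamma^{\mathbf n_0+q\mathbf m})=\sum_\chi c_\chi\exp(\theta_\chi\cdot\mathbf m),\qquad\theta_\chi=(\log\chi(\gamma_i^q))_i\in(p^2\mathcal O_\p)^r,
\]
with at most $t$ terms and $c_\chi\neq0$. The vectors $\theta_\chi$ are distinct, because the forms $\lambda_\chi$ are.

Consider first such a sum in one variable $m$, with distinct exponents. It equals $\sum_jb_jp^{2j}m^j/j!$, where $b_j=\sum_\chi c_\chi(\theta_\chi/p^2)^j$. The sequence $(b_j)$ is nonzero, and satisfies a monic recurrence of order at most $t$ over $\mathcal O_\p$. So $\beta=\max_j|b_j|_\p$ is attained at some $j<t$. The corresponding coefficient of the series has absolute value greater than $\beta|p|_\p^{2t}$. For $j\geq2t$, the $j$-th coefficient has absolute value at most $\beta|p|_\p^j\leq\beta|p|_\p^{2t}$. By Strassmann's theorem, the sum has at most $2t$ zeros in $\Z_p$.

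In $r$ variables, group the terms by the last coordinate of $\theta_\chi$. The coefficient of each group is a sum of the same kind in $r-1$ variables. Wherever the first of these coefficients is nonzero, there are at most $2t$ zeros in the last variable. The lemma follows by induction on $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_tori}]
Constants $C$ may depend on $f$, $K$, $v$ and the $\gamma_i$. We assume that $N$ is large.

\emph{Step 1: expansions of the roots.} Let $\Delta\in K[T]$ be the discriminant of $f$. Choose a complete unimodular fan that refines the normal fan of the Newton polytope of $\Delta$. The bases dual to its maximal cones form a finite collection of bases $z=(z_1,\dots,z_d)$ of the character group, with two properties:
\begin{itemize}
\item[$\diamond$] for every $x\in T(K)$, one of the bases has $|z_i(x)|_v\leq1$ for all $i$;
\item[$\diamond$] in each basis, $\Delta$ is a Laurent monomial times a polynomial in $z$ with nonzero constant term.
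\end{itemize}
For each basis, multiply the roots of $f$ by a suitable monomial. This gives a monic $f_z\in K[z_1,\dots,z_d][Y]$, with $Z_{f_z}=Z_f$, whose discriminant is a monomial times a unit of $K[[z]]$. By the Abhyankar--Jung theorem \cite{PR}, all roots of such a polynomial lie in $\Kb[[z_1^{1/q},\dots,z_d^{1/q}]]$ for some $q$.

Take one $q$ for all the bases. Replace $f(x,Y)$ by $f(x^q,Y)$ and each $\gamma_i$ by a $q$-th root, enlarging $K$ and extending $v$. The hypotheses are preserved, and the set to be counted can only grow. So we may assume that all roots of each $f_z$ are power series $w(z)$. Algebraic power series converge near the origin, for any absolute value \cite[\S\S~44--45]{Na}. Thus, fixing an extension of $v$ to $\Kb$, the coefficients of $w$ in degree $j$ are bounded by $C^{j+1}$.

\emph{Step 2: cubes.} Put
\[
J=\lfloor N^{1/(d+2)}\rfloor,\qquad R=\lceil N/J\rceil,\qquad W=C_1R,
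\]
where $C_1$ is a large constant. Cover $[-N,N]^r$ by $O((N/R)^r)$ disjoint cubes $\mathbf n_0+[0,R)^r$. Discard a cube if $|\lambda_{z_i}(\mathbf n_0)|\leq W$ for a member $z_i$ of one of the bases. These are finitely many nonzero linear forms. So the discarded cubes contain $O(WN^{r-1})=O(N^r/J)$ integer points.

Fix one of the remaining cubes, and put $x_0=\gamma^{\mathbf n_0}$. There is a basis with $|z_i(x_0)|_v\leq e^{-W}$ for all $i$. The points of the cube give elements $x=x_0s$ with $h(s)\leq CR$. If $C_1$ is large, they satisfy $|z_i(x)|_v\leq e^{-W/2}$. If $x\in Z_f$, choose a root $y(x)\in K$ of $f_z(x,Y)$. Then $h(y(x))\leq CN$, and $y(x)=w(z(x))$ in the $v$-adic sense, for one of the series $w$. There are at most $m=\deg_Yf$ such series, and we consider the points belonging to one of them.

\emph{Step 3: a determinant.} Let $\ell=(2J)^d+J^d$. Take $\ell$ of these points, and let $\mathcal D$ be the determinant with one row for each point and with columns
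\[
z(s)^{\mathbf a}\quad(0\leq a_i<2J),\qquad\qquad y(x)\,z(s)^{\mathbf a}\quad(0\leq a_i<J).
\]
Each row has height at most $C(JR+N)\leq2CJR$. Hence $\sum_{u\neq v}\log|\mathcal D|_u\leq CJ^{d+1}R$, where $u$ runs over the other places of $K$.

Let $w_J$ be the part of $w$ of total degree less than $J$. Then $|y(x)-w_J(z(x))|_v\leq e^{-JW/3}$. We have $z_i(x)=z_i(x_0)z_i(s)$. So, if all $a_i<J$, the column $w_J(z(x))z(s)^{\mathbf a}$ is a linear combination of columns of the first kind. Subtract these combinations from the $J^d$ columns of the second kind. We obtain
\[
\log|\mathcal D|_v\leq CJ^{d+1}R-J^{d+1}W/3.
\]
In the last two estimates $C$ does not depend on $C_1$. If $C_1$ is large, the product formula forces $\mathcal D=0$.

\emph{Step 4: counting.} It follows that there are polynomials $P,Q$ in $z(s)$, not both zero and of degree less than $2J$ in each variable, such that $P+y(x)Q=0$ at all our points. Put
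\[
\Phi(s)=Q^mf_z(x_0s,-P/Q),
\]
which is to be read as $(-P)^m$ if $Q=0$. This polynomial is nonzero, because $f$ has no root in $K(T)$. It has $O(J^d)$ monomials, and it vanishes at our points. By Lemma~\ref{l_zeros}, the cube contains $O(J^dR^{r-1})$ points $\mathbf n$ with $\gamma^{\mathbf n}\in Z_f$. Summing over the cubes gives $O(N^rJ^d/R)$, which is $O(N^r/J)$ since $J^{d+2}\leq N$.
\end{proof}

\begin{corollary}\label{c_walk_tori}
Let $t_n$ be the random walk on $T(K)$ whose steps are uniform on a finite symmetric multiset $\{\gamma_1,\dots,\gamma_r\}$. Let $Z$ be a hypersurface of $T$, or let $Z=Z_f$ with $f$ admissible. Then $\P(t_n\in Z)\ll n^{-1/(2d+5)}$.
\end{corollary}

\begin{proof}
By symmetry, $t_n$ has the law of $\gamma^{S_n}$, where $S_n$ is the simple random walk on $\Z^r$. Each value of $S_n$ has probability $O(n^{-r/2})$. Moreover $S_n\in[-N,N]^r$ with probability $1-O(1/n)$, for $N=\sqrt n\log n$. By Theorem~\ref{t_tori} and Lemma~\ref{l_zeros}, the probability in question is $O((\log n)^rn^{-1/(2d+4)})$.
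\end{proof}

\section{General case: a fibration argument}

In this section we prove Theorem~\ref{t_characters}. By Theorem~\ref{t_perfect} we may assume that $e\geq1$. It suffices to treat hypersurfaces and sets $Z_f$ with $f$ admissible. These sets only grow when $K$ is replaced by a finite extension, so we enlarge $K$ freely.

By the Levi decomposition there is an isogeny $H\rtimes T\to G$, where $T=\mathbb G_m^e$ and $H$ is the semidirect product of the unipotent radical of $G$ with a simply connected semisimple (possibly trivial) group. We pull back $f$, and we replace the generating multiset by its full preimage, which we may assume to be $K$-rational. The new walk projects onto the old one. The pullback of $f$ is admissible. The new group still has no quotient $\mathbb G_a$, and (U) persists because a power of each of its characters descends to $G$. We are thus reduced to the following setting.

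\begin{notationlist}\leavevmode
\begin{itemize}
\item[$\diamond$] $G=H\rtimes T$, where $H=[G,G]$ and every isogeny onto $H$ is an isomorphism.
\item[$\diamond$] $\tau\colon G\to T$ is the projection, and $\omega_n=u_nt_n$ with $u_n\in H(K)$ and $t_n\in T(K)$.
\end{itemize}
\end{notationlist}

By (U), Corollary~\ref{c_walk_tori} applies to $t_n$. In particular we may assume that $H\neq1$. The next lemma deals with the fibres of $\tau$.

\begin{lemma}\label{l_fibres}
Fix $M$. For each possible value $t$ of $t_n$, let $Z_t\subseteq H(K)$ be contained either in a hypersurface of degree at most $M$, or in $Z_{f_t}$ for an admissible $f_t\in K[H][Y]$ of degree at most $M$ and height at most $Mn$. Then $\P(u_n\in Z_{t_n})\leq\exp(-n^{1/4})$ for all large $n$.
\end{lemma}

\begin{proof}
Let $m=\dim H+1$, and write $\omega_n=x_1\cdots x_m$, using blocks of at least $\lfloor n/m\rfloor$ steps. By Lemma~\ref{l_escape}(ii) there is $a\gg n^{1/3}$ such that $\P(x_i\in gL)\leq e^{-2a}$, for all $g\in G(\Kb)$ and all proper closed subgroups $L$ of $H$. Each $\tau(x_i)$ takes at most $n^C$ values. Those of probability less than $e^{-a}$ have total probability at most $n^Ce^{-a}$, and we discard them.

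Condition on any of the remaining values of $\tau(x_1),\dots,\tau(x_m)$. Put $s_i=\tau(x_1\cdots x_i)$ and $s_0=1$. The elements $x_i'=s_{i-1}x_is_i^{-1}$ lie in $H(K)$ and are independent. Their product is $u_n$, while $t_n=s_m$ is now fixed. They satisfy \eqref{eq_sources} for the group $H$, with this $a$ and with $b=O(n)$. By Theorem~\ref{t_uniform}, the conditional probability that $u_n\in Z_{t_n}$ is at most $C\exp(-n^{1/3}/(C\log n))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_characters}]
Let first $\delta\in K[G]$ be nonzero. For $t$ outside a hypersurface of $T$, the function $u\mapsto\delta(ut)$ is nonzero on $H$. So Corollary~\ref{c_walk_tori} and Lemma~\ref{l_fibres} give the required bound for $\P(\delta(\omega_n)=0)$.

Let now $f$ be admissible. After enlarging $K$ and factoring, we may assume that $f$ is irreducible over $\Kb(G)$. Let $\Omega$ be an algebraic closure of $K(T)$. We identify $G$ with $H\times T$ as a variety, and distinguish two cases.

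\emph{Case 1: $f$ has no root in $\Omega(H)$.} Then all irreducible factors of $f$ over $\Omega(H)$ have degree at least two. They are defined over a finite extension of $K(T)$. By the Bertini--Noether theorem, they remain absolutely irreducible under specialization above a dense open subset of $T$. So, for $t$ outside a hypersurface, the polynomial $f_t(u,Y)=f(ut,Y)$ has nonzero discriminant and no root in $\Kb(H)$. Since $H$ has no nontrivial isogenies, $f_t$ is admissible. Its degree is bounded, and its height is $O(n)$ when $t$ is a value of $t_n$. Corollary~\ref{c_walk_tori} and Lemma~\ref{l_fibres} again give the required bound.

\emph{Case 2: $f$ has a root $y\in\Omega(H)$.} The extension $\Omega(H)/K(G)$ is Galois, with the same group as $\Omega/K(T)$. Hence $K(G)(y)=E(H)$ for a finite extension $E$ of $K(T)$. Let $y_1$ be a primitive element of $E/K(T)$ that is integral over $K[T]$, and let $f_1\in K[T][Y]$ be its minimal polynomial. If $f_1$ had a root in $\Kb(T')$ for an isogeny $T'\to T$, then $f$ would have a root in $\Kb(H\rtimes T')$. So $f_1$ is admissible.

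Write $y_1=\psi(y)/\delta$, with $\psi\in K[G][Y]$ and $0\neq\delta\in K[G]$. If $\omega_n\in Z_f$, then either $\delta(\omega_n)=0$ or $t_n\in Z_{f_1}$. The first event was bounded above, and the second is bounded by Corollary~\ref{c_walk_tori}.
\end{proof}

\section{Applications}

We now deduce the corollaries stated in the introduction.

\subsection{Corollary~\ref{c_tori}: Irreducibility}

\begin{proof}
Let $T=\mathbb G_m^d$. The archimedean place of $\Q$ satisfies the hypothesis of \S~\ref{s_tori}. By Lemma~\ref{l_zeros} we may ignore the zeros of the leading coefficient of $f$, and so, after rescaling $Y$, assume that $f$ is monic. By hypothesis $f$ is irreducible over
\[
F_\infty=\bigcup_m\overline\Q(x_1^{1/m},\dots,x_d^{1/m}).
\]
This is a Galois extension of $\Q(T)$, and it contains the function field of every isogeny.

For each nonempty proper set $I$ of roots of $f$, the polynomial $\prod_{y\in I}(Y-y)$ has a coefficient outside $F_\infty$. The minimal polynomial $f_I$ of this coefficient over $\Q(T)$ lies in $\Q[T][Y]$ and is admissible. If $x\in T(\Q)$ and $f(x,Y)$ is reducible over $\Q$, then $x\in Z_{f_I}$ for some $I$. Now apply Theorem~\ref{t_tori}.
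\end{proof}

\subsection{Corollaries~\ref{c_galois} and~\ref{c_charpol}: Galois groups}

\begin{proof}
Outside a proper closed subset, a point of $G(K)$ whose specialized group is not $\mathcal G$ lifts to a rational point of the subcover attached to a proper subgroup of $\mathcal G$; see \cite[Proposition 3.3.1]{Se}. The subcovers that are not geometrically integral contribute only a proper closed subset. By hypothesis, the others define an admissible thin set. This proves Corollary~\ref{c_galois}.

For Corollary~\ref{c_charpol}, we use the cover constructed in \cite[\S~4.1]{BG}. It is generically Galois, with group $\Pi(G)$ by \cite[Lemma 4.1]{BG}, which rests on a theorem of Prasad and Rapinchuk. For $g$ in a dense open subset of $G$, the splitting field of the characteristic polynomial of $g$ is Galois over $K$, and its group is the specialized group of this cover at $g$. Since $G$ is simply connected, Remark~\ref{r_admissible} shows that the exceptional $g$ form an admissible thin set. Theorem~\ref{t_perfect}(i) completes the proof.
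\end{proof}

\end{document}
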